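# An elementary proof of Bulatov's connectivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov proved that every finite idempotent algebra is connected by edges of unary, semilattice, majority and affine type, and that the edge types detect the tame congruence types **1** and **2**. We give a short proof. Connectivity is proved from the definitions, by examining one ternary relation attached to one pair of elements. The proof uses no tame congruence theory, absorption, Taylor terms or classification theorems. As an application we give a short proof of Bulatov's theorem on smooth reducts.

## 1. Introduction

All algebras are finite and idempotent, and "term" means term operation. An algebra is a *set* if all its terms are projections. It is a *module* if, for some module structure on its universe, its terms are exactly the operations $\sum r_ix_i$ with $\sum r_i=1$.

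A pair $ab$ is an *edge* of $\mathbb A$ if $\operatorname{Sg}\{a,b\}$ has a congruence $\theta$ that separates $a$ from $b$ and satisfies one of the following conditions. The condition gives the *type* of the edge.

- *Unary:* $\operatorname{Sg}\{a,b\}/\theta$ is a set.
- *Semilattice:* some term is a semilattice operation on $\{a/\theta,b/\theta\}$.
- *Majority:* some term is a majority operation on $\{a/\theta,b/\theta\}$, and none is a semilattice operation on it.
- *Affine:* $\operatorname{Sg}\{a,b\}/\theta$ is a module.

The edges form a graph $\mathcal G(\mathbb A)$ on $A$.

**Theorem A** (Bulatov [1, Theorem 3.5]). *Let $\mathbb A$ be a finite idempotent algebra.*

1. *$\mathcal G(\mathbb A)$ is connected.*
2. *$\mathsf{HS}(\mathbb A)$ omits type **1** if and only if $\mathbb A$ has no unary edge.*
3. *$\mathsf{HS}(\mathbb A)$ omits types **1** and **2** if and only if $\mathbb A$ has no unary or affine edge.*

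### Previous proofs

The theorem originates in [2]. The proof in [1] uses Kearnes's theorem on idempotent simple algebras [8], the results of Valeriote [9] and Szendrei [10] on simple abelian algebras, Post's lattice, and the tame congruence theory of types **3**, **4** and **5** [6].

The simplest proofs I know are the following two.

- Brady [3, Theorem 4.3.8] treats Taylor algebras. He analyses the binary relations and the automorphism group of a minimal counterexample.
- Barto, Brady, Bulatov, Kozik and Zhuk [4] obtain connectivity by semilattice, majority and *abelian* edges. They derive it from a structure theorem for subdirect relations of arbitrary arity.

To obtain modules, both use the theorem that finite abelian Taylor algebras are affine. That theorem is proved by tame congruence theory [6] or by absorption theory [7]. The statement with unary edges needs a further argument, such as [9, 10]. The recent paper [5] simplifies other parts of the edge theory for minimal Taylor algebras.

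### What is new

The statements here are Bulatov's, and the contribution is the proof. Steps 0 and 1 below, and the choice of the ternary relation $R$, come from [1]; see also [3, Propositions 4.3.11 and 4.3.12]. The simplification is in Steps 2–5.

- In [1], one must show that $R$ projects onto $A^2$ before looking for a majority term. We need no such information. In a few lines, one slice of $R$ shows that either there is a majority term on the pair or $R$ is a partial Latin square.
- A count of fibres then shows that the domain of this partial Latin square is a cross or all of $A^2$. These two outcomes are exactly the unary and the affine case. The count, followed by two standard calculations (Steps 6 and 7), replaces all the theorems on abelian algebras mentioned above.

The proof of (1), in Section 2, thus quotes no result at all. Parts (2) and (3) mention tame congruence types, and for them we quote only the textbook description of types **1** and **2** by term conditions. Section 4 is an application and is not needed for Theorem A.

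We use the following elementary facts without comment. Singletons are subuniverses, by idempotence. Hence so are congruence classes, and sets obtained from subuniverses of powers by fixing coordinates, intersecting and projecting. The subuniverse $\operatorname{Sg}\{u_1,\dots,u_k\}$ consists of the values $t(u_1,\dots,u_k)$ of terms $t$.

## 2. Connectivity

**Cut rule.** *Colour the elements of $\mathbb A$ red and blue. Among the pairs with different colours, choose $a,b$ with $\operatorname{Sg}\{a,b\}$ minimal. Then $ab$ is an edge.*

This implies Theorem A(1). If the graph were disconnected, we could colour one component red and the rest blue.

To prove the rule, replace $\mathbb A$ by $\operatorname{Sg}\{a,b\}$. Now **every proper subuniverse is monochromatic**. In particular, the classes of a maximal proper congruence are monochromatic. The quotient by this congruence inherits the colouring, and its proper subuniverses are again monochromatic. So we may also assume that **$\mathbb A$ is simple**. Any two elements of different colours generate $\mathbb A$, and therefore

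$$\text{for every } c\in A,\quad \{a,c\}\ \text{ or }\ \{b,c\}\ \text{ generates } \mathbb A. \tag{$*$}$$

Assume that no term is a semilattice or majority operation on $\{a,b\}$. We prove that $\mathbb A$ is a set or a module.

The *fibres* of $Q\le\mathbb A^n$ are the subuniverses $Q[u]=\{x:(u,x)\in Q\}$, where $u\in A^{n-1}$.

**Step 0.** *If the fibres of $Q$ cover $A$ and are all proper, then each has at most one element.*

The relation "$x$ and $y$ lie in a common fibre" is reflexive, symmetric and compatible, so its transitive closure is a congruence. The fibres are monochromatic, so this congruence separates $a$ from $b$. By simplicity it is equality.

**Step 1.** *If $Q\le\mathbb A^2$ contains $(a,b)$ and $(b,a)$, but neither $(a,a)$ nor $(b,b)$, then $Q$ is the graph of an automorphism.*

Both projections of $Q$ equal $A$. Suppose $Q[c]=A$. Then the subuniverse $\{x:(x,b)\in Q\}$ contains $a,c$ but not $b$, and $\{x:(x,a)\in Q\}$ contains $b,c$ but not $a$. This contradicts $(*)$. By Step 0, $Q$ is the graph of a surjective endomorphism of the finite algebra $\mathbb A$, as claimed.

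As no term is a semilattice operation on $\{a,b\}$, Step 1 applies to $\operatorname{Sg}\{(a,b),(b,a)\}$. It gives an automorphism $\sigma$ that swaps $a$ and $b$. Put

$$R=\operatorname{Sg}\{(b,a,a),(a,b,a),(a,a,b)\},\qquad R_a=\{(x,y):(a,x,y)\in R\}.$$

The relation $R$ is invariant under all permutations of coordinates, and it projects onto $A$ in each coordinate.

**Step 2.** *$R_a$ is the graph of $\sigma$.*

It contains $(a,b)$ and $(b,a)$, and hence the graph of $\sigma$. By Step 1 it suffices to exclude $(a,a)$ and $(b,b)$.

If $(a,a)\in R_a$, some term satisfies $t(b,a,a)=t(a,b,a)=t(a,a,b)=a$. Applying $\sigma$ shows that $t$ is a majority operation on $\{a,b\}$, contrary to assumption.

If $(b,b)\in R_a$, some term satisfies $t(a,b,a)=t(a,a,b)=b$. Applying $\sigma$ gives $t(b,a,b)=t(b,b,a)=a$. Then $R_a$ contains $t\big((b,b),(a,b),(b,a)\big)=(a,a)$, which we have just excluded.

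**Step 3.** *Any two coordinates of a triple in $R$ determine the third.*

Otherwise, by symmetry and Step 0, $R[c,d]=A$ for some $c,d$. In particular $(c,d,a)\in R$, so $\sigma$ swaps $c$ and $d$ by Step 2. The subuniverse

$$\{x:(x,\sigma x,x)\in R\}$$

therefore contains $a$, $c$ and $d$. It omits $b$, because $(b,b)\notin R_a$. But by $(*)$, one of the sets $\{a,c\}$ and $\sigma\{b,c\}=\{a,d\}$ generates $\mathbb A$, a contradiction.

**Step 4.** *The only proper subuniverse containing $a$ is $\{a\}$.*

Let $D$ be such a subuniverse, and put

$$Q=\{(x,y):(z,x,y)\in R\text{ for some }z\in D\}.$$

The fibres of $Q$ cover $A$, since $R_a\subseteq Q$. By Step 3 each has at most $|D|<|A|$ elements. By Step 0 each has at most one. Since $Q[a]=\sigma(D)$ by Step 2, we get $|D|=1$.

From now on write $0$ for $a$. Let $P=\operatorname{Sg}\{(b,0),(0,b),(0,0)\}$ be the projection of $R$ onto its first two coordinates. Define a partial addition with domain $P$ by

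$$x+y=\sigma^{-1}(z)\quad\text{when }(x,y,z)\in R.$$

By Step 3 it is well defined and cancellative. It is a homomorphism $P\to\mathbb A$, and it is commutative. By Step 2, $x+0=x$ for all $x$. In particular, $P$ contains the *cross* $X=(A\times\{0\})\cup(\{0\}\times A)$.

**Step 5.** *Either $\mathbb A$ is a set, or $P=A^2$.*

Suppose $P$ contains a pair $(x,y)\notin X$. The fibre $P[x]$ contains $0$ and $y$, so it is $A$ by Step 4. By symmetry every fibre of $P$ now contains $0$ and $x$. Step 4 gives $P=A^2$.

Suppose instead that $P=X$. Since $P$ contains the graph of $\sigma$, we have $A=\{0,b\}$. Write $b=1$. Then $+$ is integer addition with $1+1$ left undefined. Because it is a homomorphism, every term $t$ satisfies $t(u+v)=t(u)+t(v)$ for tuples $u,v\in\{0,1\}^n$ with disjoint supports. Hence $t(x_1,\dots,x_n)=\sum t(e_i)x_i$, where the $e_i$ are the unit vectors. Idempotence gives $\sum t(e_i)=1$, so $t$ is a projection.

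It remains to show that $\mathbb A$ is a module when $P=A^2$. In this case the translations $x\mapsto x+c$ are injective endomorphisms, and hence automorphisms.

**Step 6.** *Some term satisfies $p(x,y,y)=p(y,y,x)=x$ for all $x,y\in A$.*

For $U,V\subseteq A^2$, let $M(U,V)$ be the statement that some term $p$ satisfies

$$p(x,y,y)=x\ \text{ for all }(x,y)\in U,\qquad p(y,y,x)=x\ \text{ for all }(x,y)\in V.$$

If $x,z\neq0$, then $\operatorname{Sg}\{(x,0),(0,0),(0,z)\}$ contains $X$ by Step 4, so it equals $P=A^2$. Thus some term has $p(x,0,0)=x$ and $p(0,0,z)=z$. If $x$ or $z$ is $0$, a projection does the same. Translating these two equations separately gives $M(\{u\},\{v\})$ for all $u,v\in A^2$.

We finish with the usual local-to-global induction (cf. [11]). If $p$ witnesses $M(U,V)$ and $q$ witnesses $M(\{(c,p(c,d,d))\},V)$, then

$$q\big(x,\;p(x,y,y),\;p(x,y,z)\big)$$

witnesses $M(U\cup\{(c,d)\},V)$. So if $M(\{u\},V)$ holds for all $u$, then $M(A^2,V)$ holds. Taking $V=\{v\}$ gives $M(A^2,\{v\})$ for all $v$. Reversing the order of the variables gives $M(\{v\},A^2)$ for all $v$. Taking $V=A^2$ now gives $M(A^2,A^2)$.

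**Step 7.** *$\mathbb A$ is a module.*

This calculation is classical (cf. [12]). Since $+$ is a homomorphism, every term is additive. Hence $p(x,0,z)=p(x,0,0)+p(0,0,z)=x+z$, and

$$(x+y)+z=p(x,0,y)+p(0,0,z)=p(x,0,y+z)=x+(y+z),$$

$$p(x,y,z)+y=p(x+y,y,z)=p(x,0,z)+p(y,y,0)=x+z.$$

So $(A,+)$ is an abelian group and $p(x,y,z)=x-y+z$.

Let $K$ be the set of maps $x\mapsto s(x,0)$ with $s$ a binary term. It contains $0$ and $1$, is closed under composition, and is closed under subtraction by means of $p$. Thus $K$ is a subring of $\operatorname{End}(A,+)$.

By additivity and idempotence, every term has the form $\sum r_ix_i$ with $r_i\in K$ and $\sum r_i=1$. Conversely, take such an operation, with $r_ix=s_i(x,0)$. It equals $x_1+\sum_i\big(s_i(x_i,x_1)-x_1\big)$, which is a term built from $p$ and the $s_i$.

This proves the cut rule and Theorem A(1). ∎

## 3. Omitting types

A congruence $\beta$ is *abelian* if the first implication below holds, and *strongly abelian* if the second holds. In each, $t$ ranges over all polynomials, $u\mathrel\beta v$, and $x_i\mathrel\beta y_i\mathrel\beta z_i$ for all $i$.

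$$t(u,\bar x)=t(u,\bar y)\ \Longrightarrow\ t(v,\bar x)=t(v,\bar y),$$

$$t(u,\bar x)=t(v,\bar y)\ \Longrightarrow\ t(u,\bar z)=t(v,\bar z).$$

By [6, Theorem 5.7], a prime quotient $\alpha\prec\beta$ of a finite algebra has type **1** or **2** exactly when $\beta/\alpha$ is abelian. It has type **1** exactly when $\beta/\alpha$ is strongly abelian.

Congruences of sets satisfy both implications, and congruences of modules satisfy the first. For distinct $\beta$-related elements $c,d$ we also have the following.

**(a)** *If $\beta$ is abelian, no polynomial is a semilattice or majority operation on $\{c,d\}$.* Indeed, a semilattice operation with absorbing element $d$ has $f(d,c)=f(d,d)$ but $f(c,c)\ne f(c,d)$. A majority operation $m$ gives such an operation, namely $m(x,y,d)$.

**(b)** *If $\beta$ is strongly abelian, no polynomial satisfies the Mal'tsev identities of Step 6 on $\{c,d\}$.* Indeed, $p(d,c,c)=p(c,c,d)$ would imply $d=p(d,c,c)=p(c,c,c)=c$.

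**Proof of Theorem A(2) and (3).** A unary edge gives a nontrivial set in $\mathsf{HS}(\mathbb A)$, and hence type **1**. An affine edge gives a nontrivial module, and hence type **1** or **2**.

Conversely, suppose that $\alpha\prec\beta$ has type **1** or **2** in some member of $\mathsf{HS}(\mathbb A)$. After factoring, we may assume that $\alpha$ is equality. Inside a nontrivial $\beta$-class, choose a minimal subalgebra $\mathbb C$ with more than one element. Any two distinct elements generate $\mathbb C$. It is simple, because congruence classes are subuniverses.

By (1), $\mathbb C$ has an edge, and the witnessing congruence must be equality on $\mathbb C$. By (a), $\mathbb C$ is a set or a module. By (b), it is a set if the type is **1**.

Finally, $\mathbb C$ is a homomorphic image of a subalgebra of $\mathbb A$. Choose preimages $a,b$ of two distinct elements of $C$. Then $\operatorname{Sg}\{a,b\}$ maps onto $\mathbb C$. So $ab$ is a unary or affine edge, and it is unary if the type is **1**. ∎

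## 4. Application: smooth reducts

An algebra is *smooth* if $a/\theta\cup b/\theta$ is a subuniverse whenever $\theta$ witnesses a semilattice or majority edge $ab$.

**Theorem B** (Bulatov [1, Theorem 3.12]). *Every finite idempotent algebra $\mathbb A$ has a smooth reduct with the following properties. If $\mathbb A$ has no unary edge, neither does the reduct. If $\mathbb A$ has no unary or affine edge, neither does the reduct.*

The proof in [1] is a long case analysis. For the first property there is a short argument of Brady, which relies on the cyclic term theorem [1, Remark 3.13]. Related reducts for the second property are studied in [13]. We derive both properties from the cut rule.

**Lemma.** *Let $\theta$ witness a semilattice or majority edge $ab$ of $\mathbb A$. Let $\mathbb A'$ be the reduct formed by all terms that preserve $a/\theta\cup b/\theta$. If $\mathbb A'$ has a unary edge, so does $\mathbb A$. If $\mathbb A'$ has an affine edge, then $\mathbb A$ has a unary or affine edge.*

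Theorem B follows by applying the lemma to a witness of non-smoothness for as long as one exists. Each application increases the number of subuniverses, so the process stops.

**Proof.** The terms of $\mathbb A'$ act on the two-element set $E=\{a/\theta,b/\theta\}$. They include a term $f$ that is a semilattice or majority operation on $E$. Since the $\theta$-classes are subuniverses of $\mathbb A$, we have the following rule, also used in [1].

> (†) If terms $w_1,\dots,w_n$ of $\mathbb A'$ agree on $E$ and $t$ is any term of $\mathbb A$, then $t(w_1,\dots,w_n)$ is a term of $\mathbb A'$ with the same action on $E$.

Choose a minimal subalgebra $\mathbb B\le\mathbb A'$ having a quotient $\mathbb C=\mathbb B/\eta$ that is a nontrivial set (for the first assertion) or a nontrivial module (for the second). Subalgebras of sets are sets, and subalgebras of modules are modules. So every proper subuniverse of $\mathbb B$ lies in one $\eta$-class. Fix $c,d\in B$ in different classes.

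*An auxiliary term.* Let $W$ be the set of terms $w(x,y_1,\dots,y_5)$ of $\mathbb A'$ that act on $E$ as follows: as the $f$-meet of all six variables in the semilattice case, and as $y_5$ in the majority case. We claim that some $v\in W$ acts as $x$ on $\mathbb C$.

Take any $w\in W$. Let $w_i$ be $f$ with $x$ in its $i$th place and $w$ in the other places. Then $w_i\in W$. If $\mathbb C$ is a set, one of the $w_i$ acts as $x$ on it. If $\mathbb C$ is a module, then $x=w+\sum_i(w_i-w)$ on $\mathbb C$, and by (†) the right side is induced by a member of $W$. This proves the claim.

*An edge of $\mathbb A$.* By (†), the set $\{w(c,d,d,d,d,d):w\in W\}\subseteq B$ is a subuniverse of $\mathbb A$. It meets both $c/\eta$ and $d/\eta$: use $v$, and $v$ with its first two variables swapped. Hence it equals $B$, and $B$ is a subuniverse of $\mathbb A$.

For $x\in\{c,d\}$ put $x'=v(x,c,c,c,c,d)$, so that $x'\mathrel\eta x$. Colour $c/\eta$ red and the rest of $B$ blue. Every subuniverse of $\mathbb A$ properly contained in $B$ lies in one $\eta$-class. So the cut rule shows that $c'd'$ is an edge of $\mathbb A$, and its witnessing congruence is contained in $\eta$.

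If this edge is unary, we are done. Otherwise let $t$ be a term of $\mathbb A$ inducing its semilattice operation, its majority operation, or $x-y+z$. Add a dummy variable if needed, so that $t$ is ternary.

*Transferring $t$ to $\mathbb C$.* Write $\bar y=(y_1,\dots,y_5)$. By (†), for all $i,j,k\in\{1,\dots,5\}$,

$$H_{ijk}(\bar y)=t\big(v(y_i,\bar y),\,v(y_j,\bar y),\,v(y_k,\bar y)\big)$$

is a term of $\mathbb A'$. If $i,j,k\in\{4,5\}$, idempotence of $t$ gives $H_{ijk}(y_1,y_2,y_3,y,y)=y$ on $\mathbb C$. Such an $H_{ijk}$ is a projection or a linear operation on $\mathbb C$, so there it does not depend on $y_1,y_2,y_3$.

Given $\bar x\in\{c,d\}^3$, obtain $i,j,k$ from $\bar x$ by replacing $c$ with $4$ and $d$ with $5$. Then

$$H_{123}(\bar x,c,d)=H_{ijk}(\bar x,c,d)\ \mathrel\eta\ H_{ijk}(c,c,c,c,d)=t(x_1',x_2',x_3').$$

Thus $H_{123}(\bar x,c,d)$ induces a polynomial of $\mathbb C$ that is semilattice, majority or Mal'tsev on $\{c/\eta,d/\eta\}$, according to the type of $c'd'$. By (a), the edge $c'd'$ is affine. By (b), $\mathbb C$ is not a set. Both assertions follow. ∎
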